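# A direct proof of the Castle–Hasson reconstruction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castle and Hasson proved that a semiabelian variety is determined by its abstract group of points together with one suitable subvariety. Their proof rests on Zilber's restricted trichotomy. We give a short proof, in all characteristics, that uses neither the trichotomy nor the group configuration theorem. The field is constructed directly, by counting points in the fibres of sum maps.

## 1. Introduction

An isomorphism of fields $\sigma:K\to K'$ carries a $K$-variety $Y$ to a $K'$-variety $Y^\sigma$. We also write $\sigma$ for the bijection $Y(K)\to Y^\sigma(K')$.

**Theorem 1** (Castle–Hasson [CH, Theorem 1]). *Let $G\neq0$ be a semiabelian variety over an algebraically closed field $K$, and let $V\subset G$ be a closed irreducible subvariety. Assume:*

1. *$V$ generates $G$ as a group;*
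2. *$V$ has finite stabilizer;*
3. *there are no proper connected algebraic subgroups $H_1,H_2$ such that the sum map $H_1\times H_2\to G$ is an isogeny and $V=W_1+W_2$ for subvarieties $W_i\subset H_i$.*

*Let $G'$ be any algebraic group over an algebraically closed field $K'$, with a closed irreducible subvariety $V'$. Let $\phi:G(K)\to G'(K')$ be a group isomorphism with $\phi(V(K))=V'(K')$. Then $\phi=f\circ\sigma$ for a field isomorphism $\sigma:K\to K'$ and a bijective isogeny $f:G^\sigma\to G'$.*

### Previous proofs

Zilber [Zi] proved this for a curve in its Jacobian, settling a conjecture of Bogomolov, Korotiaev and Tschinkel. He obtained a field from Rabinovich's case [Ra] of the restricted trichotomy.

Castle and Hasson use the full trichotomy, which was established in [HS], [Ca] and [CHY] by means of Hrushovski's field configuration theorem. They combine it with a socle analysis, the Hrushovski–Pillay theorem on one-based groups, and results on internality and full relics.

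The later work [CDH] on generalized Jacobians also takes its field from the trichotomy. I know of no earlier proof that avoids it, even for Jacobians. See [OG, §1.1] for the question, raised by Kollár, Lieblich, Olsson and Sawin, of finding a geometric proof of Zilber's theorem.

### What is new

The proof below uses none of that machinery, and it includes the construction of the field. There are two main new points.

* The tangency arguments take place on products of copies of $V$, or of a smooth curve. There, ramification visibly lowers the number of points in a fibre, so we never have to recognize closure points definably.
* One determinant identity makes $\mathrm{PGL}_2$ act by correspondences of bounded degree. An elementary lemma on commensurable subgroups turns these into bijections. This replaces the field configuration.

From model theory we need only basic facts on saturated structures, strongly minimal sets and algebraically closed fields [Ma]. Besides basic algebraic geometry, we quote three classical results.

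**(A) Purity** [St, Tag 0EA4]. A dominant morphism from a normal variety to a smooth variety that is étale outside codimension two is étale.

**(B) Rosenlicht's theorem** [Se, Chapters I and V]. Up to translation, a morphism from a smooth irreducible curve $C$ to a commutative algebraic group $H$ factors as $C\to J\to H$, where $J$ is a generalized Jacobian and $J\to H$ is a homomorphism. Nonzero invariant $1$-forms on $J$ pull back to nonzero forms on $C$.

**(C) Poizat's theorem** [Po, Theorem 4.15]. An infinite field whose underlying set and operations are constructible over an algebraically closed field $K$ is constructibly isomorphic to $K$.

Several ideas are borrowed. The transport of the field in §2 follows Poizat and Zilber. Section 4 is a stripped-down form of the socle arguments of [Hr] and [CH]. Using purity to force dimension one is Castle's idea [Ca], and looking for the field among tangent directions goes back to [Ra] and [HS].

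## 2. Reduction to finding a field

*Definable* means first-order definable, with parameters, in the structure $M=(G,+,V)$. We include quotients by definable equivalence relations. By Chevalley's theorem and elimination of imaginaries in the field, definable sets are constructible. We do not assume that their closures or irreducible components are definable.

The finite members of a constructible family have bounded size, so finiteness is a definable condition. A binary relation is *finite-to-finite* if both of its projections have finite fibres.

**Proposition 2.** *There are a definable infinite field $F$ and a definable finite-to-finite relation $R\subset G\times F^n$ that projects onto $G$.*

*Proof of Theorem 1 from Proposition 2.* The isomorphism $\phi$ carries $F,R$ to objects $F',R'$ that are constructible over $K'$. By (C), identify $F$ with $K$ and $F'$ with $K'$ constructibly. Then $\phi$ induces a field isomorphism $\sigma:K\to K'$ with
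$$(g,a)\in R\iff(\phi g,\sigma a)\in R'.$$

The graph $\Delta$ of $\phi\circ\sigma^{-1}$ is a divisible subgroup of $G^\sigma\times G'$. It lies in the constructible set
$$\{(h,g'):\ (h,a)\in R^\sigma\text{ and }(g',a)\in R'\text{ for some }a\},$$
which has finite fibres over $G^\sigma$. So the commutative algebraic group $\overline\Delta$ has dimension $\dim G$, and the kernel of $\overline\Delta\to G^\sigma$ has finite order $m$. As $\overline\Delta$ is the sum of $\Delta$ and this kernel, $\Delta=m\overline\Delta$. Hence $\Delta$ is closed, and it is connected because it is divisible.

Both projections of $\Delta$ are now bijective isogenies. In characteristic zero they are isomorphisms. In characteristic $p$, the inverse of $\Delta\to G^\sigma$ is an inverse power of Frobenius followed by a bijective isogeny, and we absorb that power into $\sigma$. ∎

## 3. Preliminaries

For fixed formulas, the existence of parameters for which Proposition 2 holds is a first-order statement about the field. We may therefore work with points in a large algebraically closed field $\Omega\supset K$, so that $M$ is saturated. *Small* means of cardinality less than $|\Omega|$.

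Fix a small uncountable algebraically closed field $k$ with $K\subset k\subset\Omega$. We enlarge $k$ when convenient. A set is *$k$-definable* if it is definable with parameters in $G(k)$.

Let $\operatorname{acl}(A)$ be the union of the finite sets definable in $M$ over $G(k)\cup A$. Its elements are algebraic over the field $k(A)$. Write $a\sim b$ if $\operatorname{acl}(a)=\operatorname{acl}(b)$. The words *dimension* and *generic* always have their algebro-geometric meaning, over $k$ unless stated otherwise.

**Subgroups.** A connected closed subgroup $N\subset G^n$ is semiabelian. So it is divisible, and it is defined over $K$ because its torsion is dense. With hypothesis (2), this gives:

$$\text{if $v$ is generic in $V^n$ over $K$ and $v+N\subset V^n$, then $N=0$.}\tag{R}$$

We also use Chevalley's generation theorem [Bo, I.2.2]. Irreducible constructible sets through the identity of an algebraic group generate a closed connected subgroup, which is a finite product of these sets and their inverses.

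**Lemma 3.** *Let $X\subset G^n$ be nonempty and definable. Let $H(X)$ be the group generated by the sets $C-C$, where $C$ runs over the irreducible components of $X$. Then $H(X)$ is connected and definable, and $X$ lies in finitely many of its cosets.*

*Proof.* Only definability needs proof. Put $H=H(X)$. Some finite sum $W=(X-X)+\dots+(X-X)$ contains $H$. The image of $W$ in $G^n/H$ is finite, so it generates a finitely generated group $A$. Choose $m\geq1$ such that no nonzero element of this image lies in $mA$. Since $H$ is divisible, $H=W\cap\{mw:w\in W\}$. ∎

The group $G(K)/H(V)(K)$ is cyclic by (1), and it is divisible. So $H(V)=G$. A generic point of $G$ is therefore a sum of differences of generic points of $V$. Every point of $G$ is a difference of two generic points, so **the generic points of $V$ generate $G$.**

**Minimal sets.** An infinite definable set is *minimal* if its definable subsets are finite or cofinite. Every infinite definable set contains one: minimize the dimension, and then the number of components of that dimension.

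A $k$-definable set of dimension one is a finite union of $k$-definable minimal sets. Indeed, if some parameter splits it into two infinite parts, then a $k$-rational parameter does.

Let $X_1,\dots,X_n$ be $k$-definable minimal sets. We use two standard facts [Ma, §6.1].

* On their union, $\operatorname{acl}$ has the exchange property. A tuple is *independent* if no entry lies in $\operatorname{acl}$ of the others.
* All independent tuples in $\prod X_i$ lie in the same $k$-definable sets. They include the generic points of every product of positive-dimensional components.

**Lemma 4.** *Let $U$ be a finite union of $k$-definable minimal sets, and let $z\in\operatorname{acl}(U)$.*

*(a) There is an independent tuple $x$ from $U$ with $z\sim x$.*

*(b) Suppose $z$ is generic in a top-dimensional component of a $k$-definable set $Z$. If $z\sim x$ with $x\in\prod X_i$ independent, then $\dim Z=\operatorname{trdeg}_k k(x)=\sum\dim X_i$. In particular, the fields $k(x_i)$ are algebraically independent over $k$.*

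*Proof.* (a) Choose a tuple $(u,w)$ from $U$ such that $z\in\operatorname{acl}(u,w)$, the tuple $u$ is independent over $z$, and $w\in\operatorname{acl}(z,u)$. Then $(z,u,w)$ satisfies a $k$-definable relation $\theta$, with $w$ ranging over a power of $U$, that is finite-to-finite between $z$ and $w$ for every value of $u$.

The condition $\exists w\,\theta(z,u,w)$ remains true for cofinitely many values of the last entry of $u$. So we can replace that entry by a $k$-point. Repeating this for the other entries gives $z\sim w'$ for a tuple $w'$ from $U$. Take a maximal independent subtuple.

(b) Take a $k$-definable finite-to-finite relation in $Z\times\prod X_i$ containing $(z,x)$. Its first projection has dimension $\dim Z$. Its second projection contains all independent tuples, so it has dimension $\sum\dim X_i$. Finally, $k(z)$ and $k(x)$ have the same algebraic closure. ∎

## 4. One minimal set suffices

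**Proposition 5.** *After enlarging $k$, we have $G\subset\operatorname{acl}(X)$ for some, and hence for every, $k$-definable minimal set $X$.*

*Proof. Step 1: finitely many minimal sets suffice.* Let $S$ be the sum of the groups $H(X)$ over all minimal $X\subset G$. By dimension, $S=H(X_1)+\dots+H(X_l)$ for some $X_i$. Enlarge $k$ so that $S$ and the $X_i$ are $k$-definable.

For $w\in G$ put $F_w=\{s\in S:w+s\in V\}$. Let $v$ be generic in $V$. Since $0\in F_v$, the stabilizer of $F_v$ is finite by (R). Hence the set
$$Q=\{w:F_w=F_v\}$$
meets each coset of $S$ in a finite set. Every minimal subset of $G$ lies in finitely many cosets of $S$. So $Q$ contains no minimal set, and is therefore finite.

By Noetherianity, $T=\bigcap_{s\in F_v}(V-s)=\{w:F_w\supset F_v\}$ is definable from finitely many elements of $S$. So is
$$Q=\{w\in T:F_w\subset F_{w'}\text{ for all }w'\in T\}.$$
Thus $v\in\operatorname{acl}(S)$. The generic points of $V$ generate $G$, so $G\subset\operatorname{acl}(X_1\cup\dots\cup X_l)$.

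*Step 2: one suffices.* Take a list of minimal sets with this last property and with $l$ least, allowing enlargements of $k$. Suppose $l\geq2$, and put $U_1=X_1$ and $U_2=X_2\cup\dots\cup X_l$. Then:

$$\text{if $a$ and $b$ are independent tuples from $U_1$ and $U_2$, then $(a,b)$ is independent.}\tag{$*$}$$

Otherwise a minimal dependent subtuple gives $x\in U_1$, $y\in U_2$ and a finite set $A$ with $x\in\operatorname{acl}(A,y)\setminus\operatorname{acl}(A)$. Minimality of $X_1$ then gives $X_1\subset\operatorname{acl}(A\cup U_2)$, so $X_1$ could be dropped from the list.

Let $S_i$ be the largest connected definable subgroup of $G$ that lies in $\operatorname{acl}(A\cup U_i)$ for some small set $A$. Enlarge $k$ so that $S_i$ is $k$-definable and lies in $\operatorname{acl}(U_i)$. Both $S_i$ are proper, since $l$ is least. We show that they violate (3).

*The intersection $S_1\cap S_2$ is finite.* If $z$ lies in it, then $a\sim z\sim b$ for independent tuples $a,b$ from $U_1,U_2$. By $(*)$ both are empty, so $z$ is a $k$-point.

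*The sum $S_1+S_2$ is $G$.* Let $g\in G$ be generic. Write $g\sim(a,b)$, an independent tuple with $a$ from $U_1$ and $b$ from $U_2$. Then $g$ lies in a set $Z\subset G$ that is definable over $k$ and $b$ and is contained in $\operatorname{acl}(b,U_1)$. We have $H(Z)\subset S_1$, so $Z$ has finite image in $G/S_1$. Hence $g+S_1$ is algebraic over $k(b)$. Likewise $g+S_2$ is algebraic over $k(a)$. By Lemma 4(b), the image of $g$ in $G/(S_1+S_2)$ is a $k$-point. So this quotient is trivial.

*The variety $V$ splits.* Write a generic $v\in V$ as $s_1+s_2$ with $s_i\in S_i$. Then $v\sim(s_1,s_2)$. Choose independent tuples $a\sim s_1$ and $b\sim s_2$ from $U_1$ and $U_2$. By $(*)$ and Lemma 4(b), the fields $k(s_1)$ and $k(s_2)$ are algebraically independent over $k$. So $(s_1,s_2)$ is generic in $W_1\times W_2$, where $W_i$ is the locus of $s_i$ over $k$. Isogenies are closed maps, so $V=W_1+W_2$.

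This contradiction shows that $l=1$.

Finally, let $X'$ be another $k$-definable minimal set. By Lemma 4(a), a generic point of $X'$ is interalgebraic with a nonempty independent tuple from $X_1$. So one point of $X_1\setminus\operatorname{acl}(\emptyset)$ lies in $\operatorname{acl}(X')$, and hence all of $X_1$ does. ∎

## 5. Minimal sets are curves

**Lemma 6.** *Let $\Phi:Y\to Z$ be a dominant, generically finite morphism of irreducible varieties, of separable degree $\nu$, with $Z$ smooth.*

*(a) A finite fibre has at most $\nu$ points. If $\Phi$ is separable, it is étale along every fibre with exactly $\nu$ points.*

*(b) If some fibre is infinite, the union of the fibres that do not have exactly $\nu$ points has codimension one in $Y$.*

*Proof.* (a) Pull back to the strict henselization $A$ of $Z$ at the given point; it is a normal domain. Each point of a finite fibre splits off a finite local $A$-scheme, which is reduced and whose components dominate $\operatorname{Spec}A$. Each such piece accounts for at least one of the $\nu$ points of the geometric generic fibre. If there are $\nu$ pieces and $\Phi$ is separable, each is finite and birational over $\operatorname{Spec}A$, hence isomorphic to it.

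(b) This union is not dense. Suppose it has codimension at least two. By (a), this remains true when we replace $Y$ by its normalization.

Let $L$ be the separable closure of $\Omega(Z)$ in $\Omega(Y)$. Replace $\mathcal O_Y$ by $\mathcal O_Y\cap L$. This gives a normal variety with the same points, because in characteristic $p$ the new sheaf contains $\mathcal O_Y^{p^i}$ for large $i$. Now $\Phi$ is separable. By (a) it is étale outside codimension two, so it is étale by (A). This contradicts the existence of an infinite fibre. ∎

**Proposition 7.** *The set $X$ of Proposition 5 has dimension one.*

*Proof.* By Lemma 4, the dimension of every nonempty definable set is a multiple of $\dim X$. It suffices to find a definable subset of codimension one in a power of $V$.

For a connected definable subgroup $B\subset G^n$, let $e(B)$ be the dimension of the generic fibre of $V^n\to G^n/B$ over its image. Choose $n$ and $B$ so that $e=e(B)$ is positive and as small as possible, and then so that $\dim B$ is as small as possible. Such a choice exists because $e(G)=\dim V>0$. Put $Y=V^n$, and let $T$ be the closure of its image in $G^n/B$.

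For generic $y\in Y$, the components $C$ of the fibre $Y_y=Y\cap(y+B)$ have dimension $e$ and are conjugate under $\operatorname{Aut}(\Omega/K)$. Connected subgroups are defined over $K$, so all the sets $C-C$ generate the same group, namely $H(Y_y)\subset B$. This group is definable and satisfies $e(H(Y_y))=e$. Hence **each $C-C$ generates $B$.**

For $j\geq1$ consider the map
$$\Phi_j:Y^j\to T^j\times G^n,\qquad (y_1,\dots,y_j)\mapsto(y_1+B,\dots,y_j+B,\ y_1-y_2-\dots-y_j).$$
Its fibres are cut out by the cosets of the connected definable group
$$B_j=\{b\in B^j:b_1=b_2+\dots+b_j\}.$$
Take algebraically independent generic points $y_1,y_2,\dots$ of $Y$, and let $C_i$ be the component of $Y_{y_i}$ through $y_i$. The fibre dimension theorem gives
$$\dim(C_1-C_2-\dots-C_j)=je-e(B_j).$$

The left side is at most $\dim B$, and $e(B_1)=0$. So there is a largest $r$ with $e(B_r)=0$. By the choice of $e$, we have $e(B_{r+1})\geq e$. Thus subtracting $C_{r+1}$ does not increase the dimension of $D=\overline{C_1-\dots-C_r}$. It follows that $C_{r+1}-C_{r+1}$ stabilizes $D$. So $D$ is a coset of $B$, and $\dim B=re$. Also $r\geq2$, since $r=1$ would give $y_1+B\subset Y$, contrary to (R).

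Let $T_0$ be the smooth locus of $T$, and put
$$Z=\{(t_1,\dots,t_r,g)\in T_0^r\times G^n:\ g+B=t_1-t_2-\dots-t_r\}.$$
This is a $B$-torsor over $T_0^r$, so it is smooth and irreducible of dimension $r\dim Y$. The map $\Phi_r^{-1}(Z)\to Z$ is generically finite, hence dominant. It has an infinite fibre, since it is constant on the points $(z,z,y_3,\dots,y_r)$ with $z\in C_1$.

Let $\nu$ be its separable degree. By Lemma 6(b), the definable set
$$\{y\in Y^r:\ |Y^r\cap(y+B_r)|\neq\nu\}$$
has codimension one in $Y^r$. ∎

## 6. Tangent directions

### A curve that is not a coset

Take a generic $v\in V$ and write $v\sim(x_1,\dots,x_n)$ as in Lemma 4. Adjoin $x_2,\dots,x_n$ to $k$. Then $v\sim x_1$, and $v$ is still not a $k$-point. So $v$ lies in a $k$-definable minimal subset of $G$ of dimension one. From now on, $X$ denotes this set.

Let $C$ be the component of $X$ through $v$, and let $H$ be the group generated by $C-C$. We have $C\subset V$, so $\overline C$ is not a coset, by (R). Hence $r=\dim H\geq2$. After translating and deleting finitely many points, we may assume that $X$ is a smooth curve and that $C\subset H$.

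*Every component $C'$ of $X$ lies in a coset of $H$.* Otherwise $C^r\times C'$ has image of dimension $r+1$ under the sum map $X^{r+1}\to G$, so its generic point lies in a finite fibre. The generic point of $C^{r+1}$ lies in an infinite fibre. This is impossible, because both points are independent tuples.

Apply (B) to $C\to H$, and let $\widetilde H$ be the quotient of $J$ by the reduced kernel of $J\to H$. Then $\widetilde H\to H$ is bijective and $J\to\widetilde H$ is separable. (In characteristic zero, $\widetilde H=H$.) So the inclusion of $C$ lifts to a morphism $C\to\widetilde H$ that kills no nonzero invariant $1$-form.

Deleting more points, choose a nowhere vanishing vector field on $C$. Its image is a morphism $\gamma:C\to\mathfrak h=\operatorname{Lie}\widetilde H$, defined over $k$, whose values span $\mathfrak h$. Thus the function
$$[c_1,\dots,c_r]=\det(\gamma(c_1),\dots,\gamma(c_r))$$
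is not identically zero on $C^r$.

### A determinant identity

Take variables $c_j,q_j\in X$ and $P_j\in X^{r-2}$, indexed by $j\in\mathbb Z/3$. Define $\Phi:X^{3r}\to G^3$ by
$$\Phi_j=c_j+q_j-q_{j+1}+\textstyle\sum P_j,$$
where $\sum P_j$ is the sum of the entries of $P_j$. On $C^{3r}$, regard $\Phi$ as a morphism to $\widetilde H^3$, and put
$$t_j(c_j)=\frac{[P_j,c_j,q_j]}{[P_j,c_j,q_{j+1}]}.$$

Suppose these six brackets are nonzero. Consider the equation $d\Phi_j=0$ for a tangent vector $(\dot c,\dot q,\dot P)$, and apply the linear form $[P_j,c_j,\cdot\,]$. The equation can be solved for $(\dot c_j,\dot P_j)$ exactly when $\dot q_{j+1}=t_j(c_j)\dot q_j$, and the solution is then unique. Hence $\Phi$ fails to be étale exactly when
$$t_1(c_1)\,t_2(c_2)\,t_3(c_3)=1.\tag{M}$$

If $[P_j,q_j,q_{j+1}]\neq0$, then $t_j$ has a zero at $q_j$ and a pole at $q_{j+1}$, so it is nonconstant. In particular, $\Phi$ is generically étale on $C^{3r}$.

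Let $\nu$ be the number of points of $X^{3r}$ above a generic point of $H^3$. Let $E\subset X^{3r}$ be the $k$-definable set of points whose $\Phi$-fibre does not have exactly $\nu$ points. It has two properties.

* *$\dim E<3r$.* Indeed, $E$ omits the generic point of $C^{3r}$, so it omits all independent tuples.
* *$E$ contains every non-étale point of $C^{3r}$.* Each component of $X^{3r}$ maps into a coset of $H^3$. A component that does not dominate $H^3$ has only empty or infinite fibres over $H^3$. The separable degrees of the other components add up to $\nu$. Now apply Lemma 6(a) to each of them.

Choose a dense open set $O\subset C^{3r-3}$, defined over $k$, of parameters $\pi=(P_j,q_j)_j$ for which all $[P_j,q_j,q_{j+1}]$ are nonzero and the slice $E_\pi\subset X^3$ has dimension at most two. Fix a value of $P_1$ that occurs in $O(k)$. Projecting $\gamma$ gives a nonconstant rational function over $k$,
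$$u:C\dashrightarrow\mathbb P(\mathfrak h/\langle\gamma(P_1)\rangle)=\mathbb P^1 .$$
For $\pi\in O(k)$ extending $P_1$, the function $t_1$ is a Möbius transform of $u$, with its zero at $u(q_1)$ and its pole at $u(q_2)$.

### Möbius transformations have bounded degree

Let $\Gamma$ be the group of automorphisms of $M$ that fix $G(k)$ pointwise, and let $\Gamma_a$ denote the stabilizer of $a$.

**Proposition 8.** *There is $n$ such that $|\Gamma_y\,y'|\leq n$ for all $y,y'\in C\setminus C(k)$ with $u(y')\in\mathrm{PGL}_2(k)\,u(y)$.*

*Proof.* Call a set $\Sigma\subset\mathrm{PGL}_2(k)$ *bounded* if there is such a bound for all pairs with $u(y')\in\Sigma\,u(y)$. A product of two bounded sets is bounded, because $|\Gamma_y\,y''|\leq|\Gamma_y\,y'|\,|\Gamma_{y'}\,y''|$.

Fix $\pi\in O(k)$ extending $P_1$. For all but finitely many $c_3\in C(k)$, the slice $E_{\pi,c_3}\subset X^2$ has dimension at most one and both brackets in $t_3(c_3)$ are nonzero. Such a slice is $k$-definable. Over points that are not $k$-rational, its fibres in either direction are finite, with a bound $n_0$ independent of $c_3$.

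Suppose $t_1(y')=\lambda t_1(y)$ with $\lambda\in k^*$. Choose non-exceptional $c_3,c_3'\in C(k)$ with $t_3(c_3)=\lambda t_3(c_3')$. Choose $c_2\in C$ so that $(y,c_2,c_3)$ satisfies (M). Then $c_2$ is not a $k$-point, and $(y',c_2,c_3')$ also satisfies (M). Both triples lie in $E_\pi$, so $|\Gamma_y\,y'|\leq n_0^2$.

Thus the torus fixing $u(q_1)$ and $u(q_2)$ is bounded. As $\pi$ varies, these pairs of points are dense in $\mathbb P^1\times\mathbb P^1$, so the tori have no common fixed point. They generate a closed connected subgroup, which is a product of finitely many of them and is therefore bounded. Every proper closed connected subgroup of $\mathrm{PGL}_2$ is solvable and fixes a point. So this subgroup is $\mathrm{PGL}_2(k)$. ∎

## 7. The field

The next lemma is a form of a theorem of Schlichting and of Bergman and Lenstra [BL]. The proof follows Wagner's method [Wa].

**Lemma 9.** *Let a group $\Gamma$ act on a set, and let $\mathcal Y$ be a nonempty subset with $|\Gamma_y\,y'|\leq n$ for all $y,y'\in\mathcal Y$. Then there are a nonempty finite tuple $a$ from $\mathcal Y$ and a subgroup $N\supset\Gamma_a$, with $[N:\Gamma_a]$ finite, that is normalized by every element of $\Gamma$ preserving $\mathcal Y$.*

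*Proof.* For a nonempty finite tuple $a$ from $\mathcal Y$, put $m(a)=\max_{y\in\mathcal Y}|\Gamma_a\,y|$. Let $m$ be the least value of $m(a)$, and call $a$ *good* if $m(a)=m$. For good $a$, let $N(a)\supset\Gamma_a$ be the group of elements that preserve each orbit $\Gamma_a\,y$, $y\in\mathcal Y$, of size $m$.

Fix a good $a$, and let $b$ contain the entries of $a$. Then $b$ is good, and each orbit $\Gamma_b\,y$ of size $m$ equals $\Gamma_a\,y$. So $N(a)\subset N(b)$. For such a $y$,
$$[N(b):\Gamma_a]=|N(b)\,a|\leq|N(b)\,y|\cdot|\Gamma_y\,a|\leq m\,n^{|a|}.$$
Hence the directed family of all the groups $N(b)$ has a largest member $N$. Conjugation by an element preserving $\mathcal Y$ permutes this family, so it fixes $N$. ∎

*Proof of Proposition 2. Step 1: from correspondences to bijections.* Fix $x\in C\setminus C(k)$, and put
$$s=u(x),\qquad\mathcal Y=u^{-1}(\mathrm{PGL}_2(k)\,s),\qquad\Lambda=\{\tau\in\operatorname{Aut}(\Omega/k):\tau s\in\mathrm{PGL}_2(k)\,s\}.$$
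The group $\Lambda$ acts on $M$ through $\Gamma$ and preserves $\mathcal Y$. It induces every $k$-automorphism of $k(s)$.

Take $a$ and $N$ from Lemma 9. Regard the finite set $\varepsilon=Na$ as a single point of a symmetric power of $G^{|a|}$. Then $\Gamma_\varepsilon=N$ and $\varepsilon\sim a\sim x$. So $\varepsilon$ lies in a $k$-definable minimal set $Q$ of dimension one.

For $\tau\in\Lambda$ we have $\Gamma_{\tau\varepsilon}=\tau N\tau^{-1}=\Gamma_\varepsilon$. By saturation, $\varepsilon$ and $\tau\varepsilon$ are definable from each other. Hence $\tau\varepsilon=\beta_\tau(\varepsilon)$ for a $k$-definable bijection $\beta_\tau$ between cofinite subsets of $Q$.

*Step 2: the component of $Q$ through $\varepsilon$ is the line with coordinate $s$.* Let $A$ be the perfect closure of $k(\varepsilon)$. It is $\Lambda$-stable, because each $\beta_\tau$ is constructible over $k$.

The separable closure of $k(s)$ in $A(s)$ is a finite $\Lambda$-stable extension of $k(s)$. Its branch points form a finite $\mathrm{PGL}_2(k)$-stable subset of $\mathbb P^1(k)$, so there are none. By Riemann–Hurwitz the extension is trivial. Thus $A$ lies in the perfect closure of $k(s)$.

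By Lüroth's theorem, $A\cap k(s)=k(w)$ for a nonconstant rational function $w$. The doubly transitive group $\mathrm{PGL}_2(k)$ permutes the fibres of $w$, so they are single points. Hence $A$ is the whole perfect closure of $k(s)$.

We can therefore identify the component of $Q$ through $\varepsilon$ with $\mathbb P^1$, constructibly over $k$ and up to finitely many points, so that $\varepsilon=s$. If $\tau s=gs$, then $\beta_\tau$ agrees with $g$ almost everywhere on this component.

*Step 3: the homotheties form a definable group.* A *germ* is a definable bijection between cofinite subsets of $Q$, taken up to finitely many points. Germs form a group, and equality of germs is a definable condition in definable families. Since $Q$ is minimal, a germ is determined by its restriction to $\mathbb P^1$. By Step 2, every element of $\mathrm{PGL}_2(k)$ extends to a germ.

There are countably many formulas and $k$ is uncountable. So one definable family $\mathcal B$ of germs contains extensions of $z\mapsto\lambda z$ for infinitely many $\lambda$. The set of such $\lambda\in\Omega^*$ is constructible, hence cofinite. After replacing $\mathcal B$ by $\mathcal B\circ\mathcal B$, it contains an extension $\delta_\lambda$ for every $\lambda\in\Omega^*$.

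Let $m$ be the factorial of the number of components of $Q$, and let $\mu\in k^*$ not be a root of unity. Consider the definable set of germs
$$D=\{\beta^m:\ \beta\in\mathcal B,\ \beta^m\delta_\mu=\delta_\mu\beta^m\}.$$
It contains every $\delta_\lambda$. Conversely, an element of $D$ preserves the component $\mathbb P^1$. Being constructible and injective, it acts there as $z\mapsto h(z^q)$, where $h$ is a Möbius transformation and $q$ is an integer power of the characteristic ($q=1$ in characteristic zero).

Commutation gives $h(\mu^qz)=\mu h(z)$. So $\mu^q=\mu^{\pm1}$, which forces $q=1$. Then $h$ commutes with $z\mapsto\mu z$, so it is a homothety. Thus $D=\{\delta_\lambda:\lambda\in\Omega^*\}$.

*Step 4: conclusion.* Let $\alpha_1$ be the germ extending $z\mapsto z+1$. Put $\alpha_\lambda=\delta_\lambda\alpha_1\delta_\lambda^{-1}$ for $\lambda\neq0$, and $\alpha_0=\mathrm{id}$. Then $\alpha_\lambda$ extends $z\mapsto z+\lambda$. The set $F=\{\alpha_\lambda:\lambda\in\Omega\}$ is definable, and the formulas
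$$\alpha_{\lambda+\lambda'}=\alpha_\lambda\alpha_{\lambda'},\qquad\alpha_{\lambda\lambda'}=\delta_\lambda\alpha_{\lambda'}\delta_\lambda^{-1}\quad(\lambda\ne0)$$
make it a definable field. It is in constructible bijection with $\Omega$, so it is minimal.

Enlarge $k$ so that $F$ is $k$-definable. By Proposition 5 and Lemma 4(a), each $g\in G$ is related to a tuple from $F$ by some $k$-definable finite-to-finite relation. By saturation, finitely many of these relations cover $G$. Pad the tuples with zeros and let $R$ be the union. ∎

This completes the proof of Theorem 1.

## 8. The converse for abelian varieties

For completeness we deduce the characterization given in [CH]. Say that $V$ *determines* $G$ if the conclusion of Theorem 1 holds for all $G'$, $V'$ and $\phi$.

**Corollary 10.** *A closed irreducible subvariety $V$ of an abelian variety $G\neq0$ determines $G$ if and only if (3) holds and $0<\dim V<\dim G$.*

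*Proof.* Assume (3) and $0<\dim V<\dim G$. If (1) or (2) failed, then $H(V)$ or the identity component of the stabilizer would be a nonzero proper abelian subvariety. Together with a Poincaré complement it would violate (3). So Theorem 1 applies.

For the converse, note that a field automorphism that is constructible on a variety of positive dimension is an integer power of Frobenius (the identity in characteristic zero).

Suppose (3) fails. As in [CH], consider the maps $h_1+h_2\mapsto h_1+\tau h_2$. Here $\tau\in\operatorname{Aut}K$ fixes a finitely generated field over which $G$, the $H_i$, the $W_i$ and the points of $H_1\cap H_2$ are defined. These maps are automorphisms of $(G(K),+,V(K))$. If one equals $f\circ\sigma$, then restricting to $H_1$ and then to $H_2$ shows that $\sigma$ and $\tau$ are powers of Frobenius. But there are uncountably many choices of $\tau$.

Finally, suppose that $V$ is a point or all of $G$, and that it determines $G$. Then every automorphism of $G(K)$ has the form $f\circ\sigma$. Split off the primary torsion subgroups for two odd primes different from the characteristic, and change signs on these summands. This gives a group $(\mathbb Z/2)^2$ of automorphisms. Its nontrivial elements are not constructible, since each equals $1$ on one dense set and $-1$ on another. So $(\mathbb Z/2)^2$ embeds in $\operatorname{Aut}(K)/\langle\mathrm{Fr}\rangle$.

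By the Artin–Schreier theorem, finite subgroups of $\operatorname{Aut}K$ have order at most two, and are trivial in characteristic $p$. This is a contradiction in characteristic zero. In characteristic $p$, a relation $\sigma^2=\mathrm{Fr}^j$ forces $j$ to be even, by restriction to $\mathbb F_{p^2}$. Then $\sigma=\mathrm{Fr}^{j/2}$, again a contradiction. ∎

## References

[BL] G. Bergman and H. W. Lenstra, *Subgroups close to normal subgroups*, J. Algebra 127 (1989).

[Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.

[Ca] B. Castle, *Zilber's restricted trichotomy in characteristic zero*, J. Amer. Math. Soc. 37 (2024), 1041–1120.

[CDH] B. Castle, I. Dan-Cohen and A. Hasson, *A curve and its abstract generalized Jacobian*, arXiv:2605.09155.

[CH] B. Castle and A. Hasson, *Reconstructing abelian varieties via model theory*, arXiv:2504.04307.

[CHY] B. Castle, A. Hasson and J. Ye, *Zilber's trichotomy in Hausdorff geometric structures*, arXiv:2405.02209.

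[Hr] E. Hrushovski, *The Mordell–Lang conjecture for function fields*, J. Amer. Math. Soc. 9 (1996).

[HS] A. Hasson and D. Sustretov, *Incidence systems on Cartesian powers of algebraic curves*, arXiv preprint, 2017.

[Ma] D. Marker, *Model Theory: An Introduction*, Springer, 2002.

[OG] R. O'Gorman, *Group chunks in model theory and algebraic geometry*, arXiv:2607.20824.

[Po] B. Poizat, *Stable Groups*, Amer. Math. Soc., 2001.

[Ra] E. Rabinovich, *Definability of a field in sufficiently rich incidence systems*, QMW Maths Notes 14, 1993.

[Se] J.-P. Serre, *Algebraic Groups and Class Fields*, Springer, 1988.

[St] *The Stacks Project*, chapter "Fundamental Groups of Schemes", section "Purity of ramification".

[Wa] F. Wagner, *Almost invariant families*, Bull. London Math. Soc. 30 (1998).

[Zi] B. Zilber, *A curve and its abstract Jacobian*, Int. Math. Res. Not. (2014).
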